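\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{A Short Proof of the Converse Bound on Parameter Modulation--Estimation
for Discrete Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of sending a uniformly distributed parameter $U$ through
$n$ uses of a discrete memoryless channel. Merhav proved that the exponential
decay rate of $\bE|\hat U-U|^\rho$ can exceed neither the concave envelope of
Gallager's function $E_0(\rho)$ nor the zero--rate expurgated exponent
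$E_{ex}(0)$. His proof rests on the sphere--packing, zero--rate and
straight--line bounds of channel coding. We give a short proof that uses none of
them. The first bound comes from one application of H\"older's inequality. The
second comes from Jensen's inequality, after the prior is reweighted by a
Gaussian kernel whose center is chosen to capture the most mass. This
reweighting replaces the combinatorial part of the known proofs of the
zero--rate bound. The argument applies to every discrete memoryless channel,
gives explicit bounds at every block length, and shows that the concave envelope
can be dropped. An example shows that this is a strict improvement.
\end{abstract}

\section{Introduction}

Suppose that a real parameter $U$ is mapped into $n$ input symbols of a discrete
memoryless channel (DMC), and that the receiver forms an estimate $\hat U$ from
the output. If both ends of the system may be designed freely, at what
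exponential rate can $\bE|\hat U-U|^\rho$ tend to zero? The main theorem of
Merhav \cite[Theorem 1]{M} says that this rate is at most
\begin{equation}
\label{merhav}
\overline E(\rho)=\min\{\overline E_0(\rho),\,E_{ex}(0)\},
\end{equation}
where $\overline E_0$ is the upper concave envelope of Gallager's function $E_0$
and $E_{ex}(0)$ is the expurgated exponent at rate zero. Quantization followed
by channel coding approaches this bound as $\rho\to0$ and as $\rho\to\infty$
\cite[Theorem 2]{M}.

The derivation of (\ref{merhav}) in \cite{M} is brief because its hard steps are
quoted. A result of \cite{M12}, which extends the method of Ziv and Zakai
\cite{ZZ}, converts the system into a channel code. The error probability of
that code is bounded by the straight--line bound of Shannon, Gallager and
Berlekamp \cite{SGB1}, \cite{SGB2}, and a Legendre transform eliminates the rate.
The straight--line bound, in turn, needs the sphere--packing bound for list
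decoding, an argument that splits the block in two, and Berlekamp's zero--rate
bound. The same route is followed for the Gaussian channel in \cite{WM}.
A second approach, based on data processing \cite[Section 4]{M}, arrives at
$E_0(\rho)$ for integer $\rho$.

The deepest of these ingredients is the zero--rate bound. It is also a
consequence of (\ref{merhav}) (see Section 3), so a self--contained proof of
(\ref{merhav}) has to prove it in some form. Berlekamp's argument \cite{SGB2}
orders the codewords and then repeatedly splits and concatenates the code. The
simplest complete proof that we know is that of Bondaschi and Dalai \cite{BD},
who follow Blinovsky \cite{Bl}. It determines the error exponent of each pair of
codewords, colors the pairs by their quantized joint types, and extracts a
monochromatic subcode by Ramsey's theorem. It then shows, by lemmas of Koml\'os
\cite{K}, that the joint types in this subcode are nearly symmetric, and it ends
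with Plotkin's averaging.

Here we prove (\ref{merhav}) from first principles, working directly with the
continuous parameter. Of the steps just listed for the zero--rate bound, only the
final averaging remains. The needed symmetry comes from the fact that the second
derivative of a function is non--positive at its maximum. There is no reduction
to a code, no method of types, no Ramsey theory and no optimization over rates.
The conclusion is also somewhat stronger than (\ref{merhav}), with $E_0$ in
place of $\overline E_0$.

Several of the tools are borrowed. Our use of H\"older's inequality is a
continuous version of Ar{\i}kan's guessing argument \cite{A}, and a similar step
appears in \cite[Appendix C]{M}. We combine it with Gallager's optimality
condition for $E_0$ \cite[Theorem 5.6.5]{G68}. Comparing two hypotheses through
their geometric mean is classical \cite{SGB1}. The principle that conditioning on
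a Gaussian observation makes the covariance small comes from Eldan's stochastic
localization \cite{E}, in the form given by El Alaoui and Montanari \cite{EM}.
They average over the observation, whereas we fix its most likely value and use
the identity between the Hessian of the log--density and the posterior covariance
\cite{HN}. The related idea of restricting a modulator to a spherical cap is used
in \cite{WM} for a different purpose. To our knowledge, the use of this
reweighting to prove the zero--rate bound is new.

Section 2 fixes the notation. Section 3 states the bounds and explains the idea
of the proof, and Section 4 gives the example. The converse is proved in Appendix
A. For completeness, Appendix B proves the achievability result.

\section{Notation Conventions and Problem Formulation}

Capital letters stand for random variables, bold letters for $n$--vectors of
channel symbols, and $\|\cdot\|$ for the Euclidean norm or the operator norm that
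it induces. The channel has finite alphabets $\calX$ and $\calY$ and obeys
$p(\by|\bx)=\prod_{t=1}^np(y_t|x_t)$. Zero transition probabilities are allowed.
We write $\beta=\ln(1/p_{\min})$, where $p_{\min}$ is the smallest positive one.

The parameter $U$ is uniform on $\calU=[-1/2,+1/2]$. A system consists of a
measurable modulator $f_n:\calU\to\calX^n$ and an estimator
$g_n:\calY^n\to\calU$. The channel input is $f_n(U)$ and the estimate is
$\hat U=g_n(\bY)$. For $\rho\ge0$, the distortion of the system is
\begin{equation}
D=\bE|\hat U-U|^\rho
=\int_{\calU}\dd u\sum_{\by}p(\by|f_n(u))\,|g_n(\by)-u|^\rho .
\end{equation}
As in \cite{M}, $\overline\calE(\rho)$ and $\underline\calE(\rho)$ denote the
limit superior and the limit inferior of $-\frac1n\ln\inf_{f_n,g_n}D$.

\section{Upper and Lower Bounds}

Let
\begin{equation}
d(x,x')=-\ln\sum_{y}\sqrt{p(y|x)p(y|x')}
\end{equation}
be the Bhattacharyya distance, extended to vectors by
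$d(\bx,\bx')=\sum_td(x_t,x_t')$. With $q$ ranging over the probability vectors on
$\calX$, define\footnote{These are the standard definitions \cite{G68}, to which
\cite{M} refers. In the arXiv version of \cite{M}, the last two maximizations are
implicit and the inner exponent $1/\varrho$ of $E_x$ is printed as $\varrho$. The
bound (\ref{merhav}) is written there in two cases, on either side of the point
$\rho_0$ at which $\overline E_0$ reaches $E_{ex}(0)$. We allow
$E_{ex}(0)=\infty$, with the convention $0\cdot\infty=0$.}
\begin{align}
E_0(\varrho)&=\max_q\Big\{-\ln\sum_y\Big[\sum_xq(x)p(y|x)^{1/(1+\varrho)}
\Big]^{1+\varrho}\Big\},\\
E_x(\varrho)&=\max_q\Big\{-\varrho\ln\sum_{x,x'}q(x)q(x')
e^{-d(x,x')/\varrho}\Big\},\\
E_{ex}(0)&=\max_q\sum_{x,x'}q(x)q(x')d(x,x').\label{Eex}
\end{align}
The following theorem, proved in Appendix A, contains \cite[Theorem 1]{M}.

\begin{theorem}
For every DMC, every $\rho\ge0$, every $n\ge1$ and every system $(f_n,g_n)$,
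\begin{align}
D&\ge\Big(\frac{s-\rho}{2s}\Big)^{s}e^{-nE_0(s)}\qquad\text{for all }s>\rho,
\label{first}\\
D&\ge\exp\big\{-nE_{ex}(0)-(4+4\rho+\beta|\calX|)\,n^{2/3}\big\}.
\label{second}
\end{align}
Consequently,
\begin{equation}
\label{main}
\overline\calE(\rho)\le\min\{E_0(\rho),E_{ex}(0)\}\le\overline E(\rho).
\end{equation}
\end{theorem}

The next theorem is the achievability result \cite[Theorem 2]{M}. Each of the
three branches of the bound stated there is at most the right--hand side of
(\ref{ach}). We claim no new idea for its proof, which is in Appendix B.

\begin{theorem}
For every DMC and every $\rho\ge0$,
\begin{equation}
\label{ach}
\underline\calE(\rho)\ge\max\left\{
\sup_{0<\varrho\le1}\frac{\rho E_0(\varrho)}{\rho+\varrho},\
\sup_{\varrho\ge1}\frac{\rho E_x(\varrho)}{\rho+\varrho}\right\}.
\end{equation}
\end{theorem}

The idea behind (\ref{second}) is as follows. Draw two parameter values
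independently from any one density. By (\ref{Eex}), the mean Bhattacharyya
distance between their input vectors is at most $nE_{ex}(0)$. However, this
distance governs the probability of confusing the two vectors only if their
log--likelihood ratio $L$ is $o(n)$ when the output is drawn from the normalized
geometric mean of the two output distributions. For an asymmetric channel, $L$
may be of order $n$, and this is the obstacle that the constructions of
\cite{SGB2}, \cite{Bl} and \cite{BD} overcome. For a random pair, $L$ has mean
zero by symmetry, so it is enough to make its variance small. Given the pair, the
mean of $L$ is a bilinear function of the indicator vectors of the two inputs.
Hence we only need a density, not much larger than the uniform one, under which
every linear function of the indicator vector has small variance. A Gaussian
kernel centered at a mode is such a density.

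Theorem 1 also gives back the zero--rate bound. Take a code with $M$ codewords
and average error probability $P_e$. Cut $\calU$ into $M$ equal intervals, send
the index of the interval containing $U$, and let $\hat U$ be the midpoint of the
decoded interval. The error is at most $1/M$ after correct decoding and at most
$1$ otherwise, so
\begin{equation}
\label{sep}
D\le M^{-\rho}+P_e .
\end{equation}
Suppose that $E_{ex}(0)<\infty$ and $M\ge e^{nR}$ with $R>0$ fixed. Choosing
$\rho>E_{ex}(0)/R$ in (\ref{second}) and (\ref{sep}) gives
$P_e\ge\exp\{-nE_{ex}(0)-O(n^{2/3})\}$. Thus the reliability function is at most
$E_{ex}(0)$ at all positive rates, which is Berlekamp's theorem.

\section{Example: A Channel with a Non--Concave Gallager Function}

This section is not needed for the proofs. It shows that the second inequality in
(\ref{main}) can be strict, using a channel of the kind with which Gallager
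\cite{G65} showed that the optimal $q$ may jump as $\rho$ varies.

Let $\calY=\{1,2,3,4\}$. Four of the inputs form a symmetric channel with
diagonal entries $0.97$ and off--diagonal entries $0.01$. Two further inputs
produce the uniform distributions on $\{1,2\}$ and on $\{3,4\}$, so
$E_{ex}(0)=\infty$. By convexity, every $q$ satisfies
\[
\sum_y\Big[\sum_xq(x)p(y|x)^{1/(1+\rho)}\Big]^{1+\rho}
\ge4^{-\rho}\min_x\Big[\sum_yp(y|x)^{1/(1+\rho)}\Big]^{1+\rho},
\]
with equality when $q$ is uniform on a group of inputs that attains the minimum.
Hence $E_0(\rho)=\max\{\rho\ln2,\,G(\rho)\}$, where
\[
G(\rho)=\rho\ln4-(1+\rho)\ln\big[0.97^{1/(1+\rho)}+3\cdot0.01^{1/(1+\rho)}\big]
\le\ln25 .
\]
In particular, $E_0(\rho)=\rho\ln2$ for $\rho\ge5$. The last two inputs carry $n$
bits without error, so (\ref{sep}) and Theorem 1 give the exact exponent
\[
\underline\calE(\rho)=\overline\calE(\rho)=E_0(\rho)=\rho\ln2,\qquad\rho\ge5 .
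\]
On the other hand, $\overline E_0(\rho)-\rho\ln2$ is concave and non--negative on
$[0,\infty)$, and therefore non--decreasing. At $\rho=1$ it is at least
$G(1)-\ln2>0.19$. Thus $\overline E(\rho)$ exceeds the true exponent by more than
$0.19$ for all $\rho\ge5$.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\noindent{\it Proof of Theorem 1.}
The function $E_0$ is continuous, being the maximum of a jointly continuous
function over a compact set. So (\ref{main}) follows from (\ref{first}) and
(\ref{second}) by letting $n\to\infty$ and then $s\downarrow\rho$.

\medskip
\noindent{\it Proof of (\ref{first}).}
Let $q$ attain $E_0(s)$, and put
\[
a(y)=\sum_xq(x)p(y|x)^{\frac1{1+s}},\qquad
F=\sum_ya(y)^{1+s}=e^{-E_0(s)},\qquad Q(y)=\frac{a(y)^{1+s}}{F}.
\]
Moving $q$ toward the point mass at a letter $x$ cannot decrease $F$.
Differentiating in that direction gives $\sum_ya(y)^sp(y|x)^{1/(1+s)}\ge F$, that
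is,
\begin{equation}
\label{kkt}
\sum_yp(y|x)^{\frac1{1+s}}Q(y)^{\frac s{1+s}}\ge F^{\frac1{1+s}}
\qquad\text{for all }x\in\calX .
\end{equation}
Multiply (\ref{kkt}) over the $n$ letters of $f_n(u)$ and integrate over $u$.
With $Q(\by)=\prod_tQ(y_t)$, we obtain
\begin{align*}
F^{\frac n{1+s}}
&\le\int_{\calU}\dd u\sum_{\by}
\Big[p(\by|f_n(u))\,|g_n(\by)-u|^\rho\Big]^{\frac1{1+s}}
\Big[Q(\by)\,|g_n(\by)-u|^{-\rho/s}\Big]^{\frac s{1+s}}\\
&\le D^{\frac1{1+s}}\Big[\sum_{\by}Q(\by)\int_{\calU}
|g_n(\by)-u|^{-\rho/s}\,\dd u\Big]^{\frac s{1+s}},
\end{align*}
where the powers of $|g_n(\by)-u|$ in the first line cancel, and the second line
is H\"older's inequality. The last integral is at most
$\int_{-1}^1|z|^{-\rho/s}\dd z=2s/(s-\rho)$, and (\ref{first}) follows.

\medskip
\noindent{\it Proof of (\ref{second}).}
We may assume that $E_{ex}(0)<\infty$, so that every $d(x,x')$ is finite. Let
$\lambda=n^{2/3}$.

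\medskip
\noindent{\it Step 1: Reweighting the prior.}
Let $v(u)\in\mathbb R^{n|\calX|}$ be the unit vector whose $(t,x)$ entry is
$n^{-1/2}$ if the $t$--th letter of $f_n(u)$ is $x$, and zero otherwise. The
function
\[
\Phi(c)=\int_{\calU}e^{-\lambda\|v(u)-c\|^2}\dd u,\qquad c\in\mathbb R^{n|\calX|},
\]
is positive and continuous and vanishes at infinity, so it has a global maximizer
$c^*$. Define the probability density
$\pi(u)=e^{-\lambda\|v(u)-c^*\|^2}/\Phi(c^*)$. Since
$\Phi(c^*)\ge\Phi(0)=e^{-\lambda}$,
\begin{equation}
\label{dens}
\pi(u)\le e^{\lambda}\qquad\text{for all }u\in\calU .
\end{equation}
Let a subscript $\pi$ indicate that $U$ has density $\pi$. For any vector $w$,
the smooth function
\[
\theta\ \mapsto\ \ln\frac{\Phi(c^*+\theta w)}{\Phi(c^*)}
=\ln\bE_\pi\, e^{2\lambda\theta\,w^T(v(U)-c^*)}-\lambda\theta^2\|w\|^2
\]
is maximal at $\theta=0$. Its second derivative there is
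$4\lambda^2\Var_\pi\{w^Tv(U)\}-2\lambda\|w\|^2$, and so
\begin{equation}
\label{var}
\Var_\pi\{w^Tv(U)\}\le\frac{\|w\|^2}{2\lambda}\qquad\text{for all }w .
\end{equation}

\medskip
\noindent{\it Step 2: Change of measure.}
Draw $U$ and $U'$ independently from $\pi$, and let $\bX=f_n(U)$ and
$\bX'=f_n(U')$. Given $(U,U')$, draw $Y_1,\ldots,Y_n$ independently, with $Y_t$
distributed as $V(\cdot|X_t,X_t')$, where
\[
V(y|x,x')=e^{d(x,x')}\sqrt{p(y|x)p(y|x')} .
\]
From here on, the subscript $\pi$ refers to this whole experiment. Let
\[
L=\sum_{t=1}^n\ln\frac{p(Y_t|X_t)}{p(Y_t|X_t')} .
\]
Both probabilities are positive on the support of $V$, so each summand lies in
$[-\beta,\beta]$, and
$p(\bY|\bX)/\prod_tV(Y_t|X_t,X_t')=e^{-d(\bX,\bX')+L/2}$. Using (\ref{dens}) and
then discarding the outputs outside the support, we get
\begin{align*}
e^\lambda D
&\ge\iint\dd u\,\dd u'\,\pi(u)\pi(u')\sum_{\by}p(\by|f_n(u))\,|g_n(\by)-u|^\rho\\
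&\ge\bE_\pi\big\{|g_n(\bY)-U|^\rho\,e^{-d(\bX,\bX')-|L|/2}\big\}.
\end{align*}
Exchanging $U$ and $U'$ preserves the distribution of the experiment and changes
the sign of $L$. The same bound therefore holds with $|g_n(\bY)-U'|$ in place of
$|g_n(\bY)-U|$. One of these two distances is at least $|U-U'|/2$, so the sum of
the two bounds gives
\[
2e^\lambda D\ge\bE_\pi\big\{(|U-U'|/2)^\rho\,e^{-d(\bX,\bX')-|L|/2}\big\}.
\]
By Jensen's inequality,
\begin{equation}
\label{jensen}
-\ln D\le\bE_\pi d(\bX,\bX')+\rho\,\bE_\pi\ln\frac2{|U-U'|}
+\frac12\bE_\pi|L|+\lambda+\ln2 .
\end{equation}

\medskip
\noindent{\it Step 3: The three expectations.}
For each $t$, the letters $X_t$ and $X_t'$ are independent and identically
distributed. By (\ref{Eex}),
\begin{equation}
\label{t1}
\bE_\pi d(\bX,\bX')\le nE_{ex}(0).
\end{equation}
By (\ref{dens}), the event $|U-U'|\le2e^{-z}$ has probability at most
$4e^{\lambda-z}$, and so
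\begin{equation}
\label{t2}
\bE_\pi\ln\frac2{|U-U'|}\le\int_0^\infty\min\{1,4e^{\lambda-z}\}\,\dd z
=\lambda+1+\ln4\le4\lambda .
\end{equation}
It remains to bound $\bE_\pi|L|$. Given $(U,U')$, the summands of $L$ are
independent, so the conditional variance of $L$ is at most $n\beta^2$. Its
conditional mean is
\[
\sum_{t=1}^nb(X_t,X_t')=n\,v(U)^TAv(U'),\qquad
b(x,x')=\sum_{y:\,V(y|x,x')>0}V(y|x,x')\ln\frac{p(y|x)}{p(y|x')},
\]
where $A$ is block diagonal with $n$ copies of the matrix $b$. Since
$|b(x,x')|\le\beta$, we have $\|A\|\le\beta|\calX|$. Let $m=\bE_\pi v(U)$, so
that $\|m\|\le1$. By the law of total variance,
\begin{align*}
\Var_\pi\{v(U)^TAv(U')\}
&=\bE_\pi\Var_\pi\{v(U)^TAv(U')\,|\,U'\}+\Var_\pi\{m^TAv(U')\}\\
&\le\frac{\|A\|^2}{2\lambda}+\frac{\|A\|^2}{2\lambda},
\end{align*}
where we applied (\ref{var}) with $w=Av(U')$ and with $w=A^Tm$. The exchange
symmetry gives $\bE_\pi L=0$, and therefore
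\begin{equation}
\label{t3}
(\bE_\pi|L|)^2\le\Var_\pi L\le n\beta^2+\frac{n^2\beta^2|\calX|^2}{\lambda}
\le2\beta^2|\calX|^2\lambda^2 ,
\end{equation}
since $n\le n^2/\lambda=\lambda^2$. Substituting (\ref{t1})--(\ref{t3}) into
(\ref{jensen}), and using $\lambda+\ln2\le4\lambda$, we obtain
\[
-\ln D\le nE_{ex}(0)+(4+4\rho+\beta|\calX|)\lambda,
\]
which is (\ref{second}). \hfill$\Box$

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

\noindent{\it Proof of Theorem 2.}
The scheme is that of \cite{M}, and the coding bounds are Gallager's \cite{G65}.
Fix either $\varrho\in(0,1]$ and $E_*=E_0(\varrho)$, or $\varrho\ge1$ and
$E_*=E_x(\varrho)$. We first show that for every $M$, some code with $M$
codewords has
\begin{equation}
\label{code}
P_e\le(4M)^\varrho e^{-nE_*}
\end{equation}
under maximum likelihood decoding. In both cases, all code letters are drawn
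independently from a distribution $q$ that attains $E_*$.

In the first case, draw $M$ codewords. Message $i$ can be decoded wrongly only if
$p(\by|\bx_j)\ge p(\by|\bx_i)$ for some $j\ne i$. Its error probability is
therefore at most
\[
\sum_{\by}p(\by|\bx_i)^{\frac1{1+\varrho}}
\Big[\sum_{j\ne i}p(\by|\bx_j)^{\frac1{1+\varrho}}\Big]^\varrho .
\]
By independence and the concavity of $z^\varrho$, the expectation of this
expression is at most $M^\varrho e^{-nE_*}$. Hence some code satisfies
(\ref{code}).

In the second case, draw $2M$ codewords and let
$T_i=\sum_{j\ne i}e^{-d(\bx_i,\bx_j)/\varrho}$. Each $T_i$ has expectation at
most $2Me^{-nE_*/\varrho}$, so in some realization the average of the $T_i$ is no
larger than this. Keep $M$ codewords of that realization with
$T_i\le4Me^{-nE_*/\varrho}$. By the union and Bhattacharyya bounds, each of them
has error probability at most
$\sum_{j\ne i}e^{-d(\bx_i,\bx_j)}\le T_i^\varrho$, which again gives
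(\ref{code}).

Now take $M=\lceil e^{nE_*/(\rho+\varrho)}\rceil$. By (\ref{sep}) and
(\ref{code}),
\[
D\le(1+8^\varrho)\exp\Big\{-\frac{n\rho E_*}{\rho+\varrho}\Big\}.
\]
Letting $n\to\infty$ and then taking the supremum over $\varrho$ proves
(\ref{ach}). \hfill$\Box$

\end{document}
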